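\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rinv}{\mathcal{R}^{\mathrm{inv}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
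\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Lattice bosons without truncated dynamics]{Locality and equilibrium states of lattice bosons without truncated dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bosons on a $d$-dimensional graph with nearest-neighbor hopping and an interaction of finite range. Deuchert, Lampart and Lemm proved that the evolution of a local observable can be approximated by a local evolution, uniformly over admissible states with local particle number moments of order $p>2d+2$. We give a short proof of this theorem that works for all $p>d$ and never truncates the Hamiltonian. The difference of the two evolutions is expanded exactly, and each term is bounded by moving an exponential weight through it. The state enters only at the end, through Markov's inequality. The strongly continuous dynamics in the GNS representation and the KMS condition for limits of Gibbs states follow for $p>d$ as well.
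\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the locality of the time evolution of interacting bosons on a lattice. The model to keep in mind is the Bose--Hubbard Hamiltonian
\begin{equation}
H=-J\sum_{\{x,y\}}(a_x^*a_y+a_y^*a_x)+U\sum_{x}N_x(N_x-1),\qquad N_x=a_x^*a_x,
\end{equation}
where the sums run over the bonds and the sites of $\Z^d$. For quantum spin systems, the Lieb--Robinson bound~\cite{LR} shows that distant parts of the Hamiltonian have little effect on the evolution of a local observable. For bosons, a hopping term is as large as the number of particles on its bond, and one has to restrict the class of states. Bounds for various special classes were obtained in~\cite{KS,FLS,YL}.

Deuchert, Lampart and Lemm~\cite{DLL} treat all limits of normal states whose local particle numbers have uniformly bounded moments of some order $p>2d+2$. Their main approximation theorem~\cite[Thm.~4.3]{DLL} says that, in such states, the evolution of a local observable is uniformly close to the one generated by the Hamiltonian of a large neighborhood of its support. From it they deduce that the dynamics is strongly continuous in the GNS representation of an invariant state, and that limits of Gibbs states satisfy the Kubo--Martin--Schwinger (KMS) condition.

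Their proof follows a strategy of Kuwahara, Vu and Saito~\cite{KVS}, which has three stages. One propagates the moment bounds in time, uses them to compare the true dynamics with one whose local particle numbers are truncated, and proves a Lieb--Robinson bound for the truncated dynamics in an interaction picture. Two further simplifications of~\cite{KVS} have appeared since, both aimed at the growth of the velocity in time. Lemm and Rubiliani~\cite{LRu} obtain the velocity $t^{d+\epsilon}$ by using adiabatic space-time localization observables in the first stage. Elgart and Lemm~\cite{EL} recover the sharp velocity $t^{d-1}$, up to logarithms, from weighted number operators and a path expansion. All four works pass through a truncated dynamics.

We show that the theorem of~\cite{DLL} can be proved directly for the true dynamics. The proof consists of two short lemmas, neither of which involves a state. The first writes the difference of two evolutions as an $\ell$-fold time-ordered integral of products that contain $\ell$ distinct hopping terms. The second describes how each factor of such a product acts on the norms $\|\exp(\sum_x\ph(x)N_x)\psi\|$. In particular, the unbounded hopping terms become bounded if $\ph$ is allowed to increase slightly. No truncation error has to be estimated, and no Lieb--Robinson bound for bounded interactions is needed. The results are as follows.
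\begin{enumerate}[label=(\alph*)]
\item On vectors whose \emph{initial} local density is at most $\lambda$, changing the volume at a distance of order $\ell$ from an observable changes its evolution by $O((\kappa\lambda|t|)^\ell/\ell!)$, for $t$ in a bounded interval.
\item By Markov's inequality, the approximation theorem of~\cite{DLL} holds for all $p>d$, with error $O(\ell^{(d-p)/2})$ in place of $O(\ell^{d+1-p/2})$. Its two applications hold for $p>d$ too.
\end{enumerate}
As in~\cite{DLL}, the constant $\kappa$ grows exponentially with the length of the time interval. We do not recover the velocity bounds of~\cite{KVS,LRu,EL}.

The tools have a history. Expansions in self-avoiding paths are due to Chen and Lucas~\cite{CL}, and our first lemma is a variant of their derivation by repeated use of Duhamel's formula in~\cite{MLL,RWW}. The closest work to ours is~\cite{EL}, which applies such an expansion to bosons, projects onto initial configurations of bounded density, and estimates powers of number operators with exponentially decaying weights. We use exponentials of these operators instead. Conjugation by such exponentials is a many-body form of the Combes--Thomas method~\cite{CT}, and was used for particle transport by Faupin, Lemm, Sigal and Zhang~\cite{FLSZ}. Paying for unbounded factors by small losses in a scale of norms, and compensating by time ordering, is Ovsyannikov's method~\cite{Ov}. Our contribution is to combine these ideas so that the truncation becomes unnecessary.

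Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:locality} contains the approximation theorem and its application to the GNS representation, and Section~\ref{sec:KMS} treats KMS states. In both, the statements come first. The whole proof of the approximation theorem is in Section~\ref{sec:proof}.

\section{The setting}\label{sec:setting}

We work in the setting of~\cite{DLL}. Let $\Gamma$ be a connected graph with distance $d(x,y)$. We assume that there are $d\geq1$ and $\sigma>0$ with
\begin{equation}\label{eq:dim}
|\{y\in\Gamma: d(x,y)=k\}|\leq\sigma k^{d-1}\qquad(x\in\Gamma,\ k\geq1).
\end{equation}
Thus each site has at most $\sigma$ neighbors, and a ball of radius $L$ has at most $1+\sigma L^d$ sites. For $S\subseteq\Gamma$ we put $S[L]=\{x:d(x,S)\leq L\}$, and we write $S\Subset\Gamma$ if $S$ is finite. A bond is a set $b=\{x,y\}$ with $d(x,y)=1$, and $\cE(S)$ is the set of bonds contained in $S$.

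Let $\sF$ be the bosonic Fock space over $\ell^2(\Gamma)$, with the usual operators $a_x$, $a_x^*$, $N_x=a_x^*a_x$, $N_S=\sum_{x\in S}N_x$ and $N=N_\Gamma$. An operator is supported in $S$ if it acts only on the first factor of $\sF\cong\sF_S\otimes\sF_{\Gamma\setminus S}$, where $\sF_S$ is the Fock space over $\ell^2(S)$. For finite or infinite $\Lambda\subseteq\Gamma$, let
\begin{equation}\label{eq:H}
H_\Lambda=\sum_{b\in\cE(\Lambda)}h_b+\sum_{x,y\in\Lambda}v(x,y)N_x(N_y-\delta_{xy}),
\qquad h_{\{x,y\}}=-J(a_x^*a_y+a_y^*a_x).
\end{equation}
Here $J>0$, and $v$ is real, symmetric and bounded, with $v(x,y)=0$ for $d(x,y)\geq r$. Rounding up, we take $r$ to be a positive integer. We write
\begin{equation}
\tau^\Lambda_t(A)=\ue^{\ui tH_\Lambda}A\ue^{-\ui tH_\Lambda},\qquad\tau_t=\tau_t^\Gamma.
\end{equation}
The operator $H_\Lambda$ is a direct sum of bounded self-adjoint operators on the sectors $N=n$, and this remains true if some hopping terms are deleted. All constants may depend on $d,\sigma,J,r$.

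\subsection{Algebras}

For $X\Subset\Gamma$, let $\cA_X\subset\cL(\sF)$ be the algebra of all bounded operators that are supported in $X$ and commute with $N$, hence with $N_X$. Let $\cA$ be the norm closure of $\bigcup_X\cA_X$.

The results of~\cite{DLL} are stated for the resolvent algebra~\cite{BG}. For $S\subseteq\Gamma$, this is the unital $C^*$-algebra $\cR_S$ generated by the resolvents of the fields $a(f)+a^*(f)$, with $f$ finitely supported in $S$. Its elements that commute with $N$ form the algebra $\Rinv_S$, and $\Rinv=\Rinv_\Gamma$. Clearly $\Rinv_X\subseteq\cA_X$ for finite $X$. We also have $\Rinv\subseteq\cA$. Indeed, $A\in\Rinv$ is approximated in norm by operators $A'$ of finite support, and averaging $\ue^{\ui\theta N}A'\ue^{-\ui\theta N}$ over $\theta\in[0,2\pi]$ increases neither the support nor the distance to $A$.

The states of~\cite{DLL} are defined on Buchholz's extension $\cB_\Lambda\subset\cL(\sF)$ of $\Rinv_\Lambda$, see~\cite{Bu}. The reason is that this algebra is preserved by the dynamics~\cite[Prop.~3.1]{DLL}, so that such states can be evaluated on evolved observables. We do not reprove this fact, and our proofs do not use it, because we will work with states on all of $\cL(\sF)$.

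\subsection{States}

The following notion is that of~\cite[Def.~4.1]{DLL}.

\begin{defn}
Let $\Lambda\subseteq\Gamma$, $M>0$ and $p\geq1$. A state on a unital $C^*$-subalgebra of $\cL(\sF)$ is \emph{$(M,p)$-admissible in $\Lambda$} if it is the weak$^*$ limit of a net of states $\Tr[\rho_\alpha\,\cdot\,]$, where the $\rho_\alpha$ are density matrices on $\sF$ with
\begin{equation}\label{eq:moment}
\sup_{x\in\Lambda}\Tr\big[\rho_\alpha(1+N_x)^p\big]\leq M .
\end{equation}
For $\Lambda=\Gamma$ we omit the reference to $\Lambda$.
\end{defn}

By the Banach--Alaoglu theorem, a subnet converges on all of $\cL(\sF)$. Hence every admissible state, in particular every admissible state on $\cB_\Lambda$, extends to a state on $\cL(\sF)$ that is admissible with the same constants. We always fix such an extension and denote it by the same letter.

We need only one property of an admissible state $\gamma$. For summable $f:\Lambda\to[0,\infty)$ and $\lambda>0$,
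\begin{equation}\label{eq:Markov}
\gamma\big(\1_{\sum_{x\in\Lambda}f(x)N_x>\lambda}\big)\leq M\big(\|f\|_1/\lambda\big)^p .
\end{equation}
To see this, note that in the state $\rho_\alpha$ the commuting operators $N_x$ are random variables with $L^p$-norm at most $M^{1/p}$. The inequalities of Minkowski and Markov give~\eqref{eq:Markov} for $\rho_\alpha$, and the bound passes to the limit.

Errors will be measured in the seminorm $\|A\|_\gamma=\max\{\gamma(A^*A)^{1/2},\gamma(AA^*)^{1/2}\}\leq\|A\|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\max\big\{|\gamma(AB)|,|\gamma(BA)|\big\}\leq\|A\|_\gamma\|B\|\qquad(A,B\in\cL(\sF)).
\end{equation}

\section{Locality bounds and approximation by local dynamics}\label{sec:locality}

In this section we compare the evolutions of a local observable in two volumes, both of which contain a large neighborhood of its support. The main result is the following.

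\begin{thm}\label{thm:main}
Let $p>d$ and $M,R,T>0$. There is a constant $C$ with the following property. Let $\ell\geq1$ be an integer, let $\diam X\leq R$ and $X[\ell r]\subseteq\Lambda'\subseteq\Lambda\subseteq\Gamma$, and let $\gamma$ be $(M,p)$-admissible in $\Lambda$. Then, for all $A\in\cA_X$ and $|t|\leq T$,
\begin{equation}\label{eq:main}
\big\|\tau_t^\Lambda(A)-\tau_t^{\Lambda'}(A)\big\|_\gamma\leq C\ell^{(d-p)/2}\|A\| .
\end{equation}
In particular, for all $B\in\cL(\sF)$,
\begin{equation}\label{eq:mainB}
\sup_{|t|\leq T}\Big|\gamma\Big(\big(\tau_t^\Lambda(A)-\tau_t^{\Lambda'}(A)\big)B\Big)\Big|\leq C\ell^{(d-p)/2}\|A\|\|B\| .
\end{equation}
\end{thm}

\begin{rmk}
The statement of~\cite[Thm.~4.3]{DLL} is that, for $p>2d+2$, $\Lambda'=X[2mr]$, $X[(2m+1)r]\subseteq\Lambda$, $A\in\Rinv_X$ and $B\in\cB_\Lambda$, the left side of~\eqref{eq:mainB} is at most $\eps\|A\|\|B\|$ once $m\geq m_0$, with $m_0$ independent of $X,\Lambda,\gamma,A,B$. This follows by taking $\ell=2m$. If the original range $r$ was not an integer, take $\ell=\lfloor 2mr/\lceil r\rceil\rfloor$.
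\end{rmk}

The first corollary contains~\cite[Cors.~4.4 and~4.5]{DLL}. The second is the form in which we apply the theorem. Both are proved at the end of the section.

\begin{cor}\label{cor:LR}
Let $p>d$, $M,T>0$ and $X\Subset\Gamma$. The following hold uniformly in $|t|\leq T$, in $A\in\cA_X$ with $\|A\|\leq1$, and in the $(M,p)$-admissible state $\gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B\in\cL(\sF)$ is supported in $Y$, then $|\gamma([\tau_t(A),B])|\leq C(1+d(X,Y))^{(d-p)/2}\|B\|$.
\item If $\Lambda_n\to\Gamma$, meaning that $\Lambda_n$ eventually contains each finite set, then $\|\tau_t(A)-\tau_t^{\Lambda_n}(A)\|_\gamma\to0$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:curve}
Let $p>d$, $M,T,\eps>0$ and $A\in\cA$. There are $Y\Subset\Gamma$ and a norm-continuous curve $t\mapsto A_t\in\Rinv_Y$ such that
\[
\|\tau_t^\Lambda(A)-A_t\|_\gamma\leq\eps
\]
for all $|t|\leq T$, all $Y\subseteq\Lambda\subseteq\Gamma$ and all $(M,p)$-admissible states $\gamma$.
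\end{cor}

We turn to the first application, which is~\cite[Thm.~4.8]{DLL} for $p>d$. Let $(\sH,\pi,\Omega)$ be the GNS triple of an admissible state $\gamma$ on $\cL(\sF)$. The subspace $\sH_\gamma=\overline{\pi(\Rinv)\Omega}$ carries the GNS representation of $\Rinv$.

\begin{thm}\label{thm:GNS}
Let $\cB\subseteq\cL(\sF)$ be a $C^*$-algebra that contains $\Rinv$ and is preserved by all $\tau_t$, such as Buchholz's algebra. Let $\gamma$ be $(M,p)$-admissible with $p>d$, and assume $\gamma\circ\tau_t=\gamma$ on $\cB$. Then $\sH_\gamma$ carries a unique strongly continuous unitary group $U_\gamma$ with
\begin{equation}\label{eq:GNS}
\langle U_\gamma(t)\pi(A)\Omega,\pi(B)\Omega\rangle=\gamma(\tau_t(A^*)B)\qquad(A,B\in\Rinv).
\end{equation}
If $X\Subset\Gamma$, $A\in\Rinv_X$ and $\Lambda_n\to\Gamma$, then $\pi(\tau_t^{\Lambda_n}(A))\Omega\to U_\gamma(t)\pi(A)\Omega$ in norm.
\end{thm}

\begin{proof}
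By invariance, $\pi(A)\Omega\mapsto\pi(\tau_t(A))\Omega$ defines a unitary group on $\overline{\pi(\cB)\Omega}$. For $A\in\Rinv$, Corollary~\ref{cor:curve} shows that $t\mapsto\pi(\tau_t(A))\Omega$ is a locally uniform limit of continuous curves $\pi(A_t)\Omega$ in $\sH_\gamma$. So the group leaves $\sH_\gamma$ invariant, and its restriction $U_\gamma$ is strongly continuous. It satisfies~\eqref{eq:GNS}, which determines it. The last claim is Corollary~\ref{cor:LR}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\ell,X,\Lambda',\Lambda$ and $A$ as in the theorem, and put
\[
Y=X[\ell r],\qquad\Delta=\tau_t^\Lambda(A)-\tau_t^{\Lambda'}(A),\qquad N(\ph)=\sum_{x\in\Lambda}\ph(x)N_x .
\]
We measure the density near a bond $b$ by $N(w_b)$, where $w_b(x)=2^{-d(x,b)}$. By~\eqref{eq:dim} there is a constant $\lambda_0=\lambda_0(d,\sigma)$ such that
\begin{equation}\label{eq:lambda0}
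\sup_{b}\sum_{x\in\Gamma}w_b(x)\leq\lambda_0,\qquad\sup_{x}\sum_{b\in\cE(\Gamma)}w_b(x)\leq\lambda_0 .
\end{equation}
The theorem will follow from a bound in operator norm.

\begin{prop}\label{prop:norm}
There is $\kappa>0$, depending only on $R,T$ and $d,\sigma,J,r$, such that for $\lambda\geq\lambda_0$ and $|t|\leq T$,
\[
\|\Delta P_\lambda\|\leq2\|A\|\frac{(\kappa\lambda|t|)^\ell}{\ell!},\qquad\text{where}\quad P_\lambda=\prod_{b\in\cE(Y)}\1_{N(w_b)\leq\lambda}.
\]
\end{prop}

Since $\Delta$ and $P_\lambda$ commute with $N$, it suffices to prove this on each sector $N=n$. We work in one such sector until the proposition is proved. There all Hamiltonians, the $h_b$, and the $N(\ph)$ with bounded $\ph$ are bounded operators, so no domain questions arise. No constant will depend on $n$.

For $F\subseteq\cE(Y)$ we delete the hopping on the bonds of $F$ and set
\[
K_F=H_\Lambda-\sum_{b\in F}h_b,\qquad K'_F=H_{\Lambda'}-\sum_{b\in F}h_b .
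\]
The operators $\ue^{\ui sK_F}$ and $\ue^{\ui sK'_F}$ are called \emph{propagators of duration $|s|$}. A \emph{word} is a product, in any order, of one factor $A$, of $\ell$ factors $h_{b_1},\dots,h_{b_\ell}$ with distinct bonds $b_j\in\cE(Y)$, and of propagators whose durations add up to at most $4T$. Finally, $D=\sigma(1+\sigma(R+r+1)^d)$ is an upper bound for $|\cE(S[r])|$ whenever $S$ is $X$ or a bond.

\begin{lm}[Expansion in words]\label{lm:words}
For $|t|\leq T$ and every vector $\psi$,
\[
\|\Delta\psi\|\leq2\,\frac{(2D|t|)^\ell}{\ell!}\sup_{Q\text{ a word}}\|Q\psi\| ,
\]
where the supremum is read as zero if there are no words.
\end{lm}

\begin{proof}
We take $t\geq0$, the other case being the same with oriented integrals. With $W_F(t)=\ue^{-\ui tK_F'}\ue^{\ui tK_F}$ we have
\begin{equation}\label{eq:start}
\Delta=\ue^{\ui tH_{\Lambda'}}\,[W_\emptyset(t),A]\,\ue^{-\ui tH_\Lambda}.
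\end{equation}
Let $(B,S)$ be $(A,X)$ or a pair $(h_b,b)$, and suppose that $S[r]\subseteq Y$. Given $F\subseteq\cE(Y)$, put $G=F\cup\cE(S[r])$.

We first note that $W_G(t)$ commutes with $B$. Let $V$ be the sum of the interaction terms in~\eqref{eq:H} with $x\in S$ or $y\in S$. It is supported in $S[r-1]$ and is the same for $\Lambda$ and $\Lambda'$. The other interaction terms commute with $B$ and $V$. So do the hopping terms of $K_G$ and $K_G'$, because their bonds do not meet $S[r-1]$. Therefore
\[
\ue^{\ui tK_G}B\ue^{-\ui tK_G}=\ue^{\ui tV}B\ue^{-\ui tV}=\ue^{\ui tK'_G}B\ue^{-\ui tK'_G},
\]
which says that $[W_G(t),B]=0$.

The function $s\mapsto\ue^{-\ui(t-s)K_F'}W_G(s)\ue^{\ui(t-s)K_F}$ equals $W_F(t)$ at $s=0$ and $W_G(t)$ at $s=t$. We integrate its derivative, using $K_F-K_G=K_F'-K_G'=\sum_{b\in G\setminus F}h_b$, and take the commutator with $B$. This gives
\begin{equation}\label{eq:step}
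[W_F(t),B]=\ui\sum_{b\in G\setminus F}\int_0^t\Big[\ue^{-\ui(t-s)K_F'}\,[W_G(s),h_b]\,\ue^{\ui(t-s)K_F},\,B\Big]\,\ud s .
\end{equation}

The inner commutator has the same form as the left side. Starting from~\eqref{eq:start}, we apply~\eqref{eq:step} $\ell$ times. This is allowed because the bond $b_j$ chosen in step $j$ lies in $X[jr]$, so that $b_j[r]\subseteq Y$ for $j<\ell$. There are at most $D$ choices in each step. The bonds are distinct, since a chosen bond stays deleted in all later steps. The times range over the simplex $t=s_0\geq s_1\geq\dots\geq s_\ell\geq0$, of volume $t^\ell/\ell!$. Multiplying out the $\ell+1$ commutators gives $2^{\ell+1}$ products. Each contains $A,h_{b_1},\dots,h_{b_\ell}$ once, and propagators of total duration
\[
2t+2\sum_{j=1}^\ell(s_{j-1}-s_j)+2s_\ell=4t .
\]
So each product is a word, and the lemma follows.
\end{proof}

A \emph{weight} is a bounded function $\ph:\Gamma\to[0,\infty)$ with $\ph(y)\leq2\ph(x)$ whenever $d(x,y)=1$. Each $w_b$ is a weight, and so are sums and nonnegative multiples of weights. The norms
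\[
\|\psi\|_\ph=\|\ue^{N(\ph)}\psi\|
\]
increase with $\ph$. The next lemma removes any one factor of a word, at the price of a larger weight.

\begin{lm}[Moving a weight]\label{lm:weights}
Let $\ph\leq1$ be a weight, and put $c=2J\sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U$ is a propagator of duration $s$ and $\ue^{cs}\ph\leq1$, then $\|U\psi\|_\ph\leq\|\psi\|_{\ue^{cs}\ph}$.
\item If $b\in\cE(\Lambda)$ and $\delta>0$, then $\|h_b\psi\|_\ph\leq2J\delta^{-1}\|\psi\|_{\ph+\delta w_b}$.
\item $\|A\psi\|_\ph\leq\|A\|\,\|\psi\|_{2^R\ph}$.
\end{enumerate}
\end{lm}

\begin{proof}
The operator $\ue^{N(\ph)}$ commutes with the interaction, and
\begin{equation}\label{eq:tilt}
\ue^{N(\ph)}a_x^*a_y\ue^{-N(\ph)}=\ue^{\ph(x)-\ph(y)}a_x^*a_y\qquad(x,y\in\Lambda).
\end{equation}

(a) Write $U=\ue^{\pm\ui sK}$. For $0\leq u\leq s$ let $\ph_u=\ue^{c(s-u)}\ph$ and $\xi_u=\ue^{N(\ph_u)}\ue^{\pm\ui uK}\psi$. Then
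\begin{equation}\label{eq:derivative}
\frac12\frac{\ud}{\ud u}\|\xi_u\|^2\leq-c\langle\xi_u,N(\ph_u)\xi_u\rangle+\big|\Im\langle\xi_u,\ue^{N(\ph_u)}K\ue^{-N(\ph_u)}\xi_u\rangle\big| .
\end{equation}
Only hopping terms contribute to the imaginary part. For a bond $\{x,y\}$, the number $\theta=\ph_u(x)-\ph_u(y)$ satisfies $|\theta|\leq\min\{\ph_u(x),\ph_u(y)\}\leq1$, and so $|\sinh\theta|\leq2|\theta|$. By~\eqref{eq:tilt}, this bond contributes at most
\[
2J|\sinh\theta|\,\|a_x\xi_u\|\|a_y\xi_u\|\leq2J\big\langle\xi_u,\big(\ph_u(x)N_x+\ph_u(y)N_y\big)\xi_u\big\rangle .
\]
Each site lies in at most $\sigma$ bonds, so the right side of~\eqref{eq:derivative} is not positive. Hence $\|\xi_s\|\leq\|\xi_0\|$, which is the claim.

(b) Let $b=\{x,y\}$. For any $\xi$ we have $\|a_x^*a_y\xi\|^2=\langle\xi,(N_x+1)N_y\xi\rangle\leq\|(N_x+N_y)\xi\|^2$. Together with~\eqref{eq:tilt}, this gives
\[
\|h_b\psi\|_\ph\leq2\ue J\,\|(N_x+N_y)\ue^{N(\ph)}\psi\| .
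\]
Now use the inequalities $N_x+N_y\leq N(w_b)\leq(\ue\delta)^{-1}\ue^{\delta N(w_b)}$ between commuting operators.

(c) Let $\tilde\ph$ equal $\max_X\ph$ on $X$ and $\ph$ elsewhere. Then $\ph\leq\tilde\ph\leq2^R\ph$, since $\diam X\leq R$. As $A$ commutes with $N_X$ and with $N_x$ for $x\notin X$, it commutes with $N(\tilde\ph)$. Thus $\|A\psi\|_\ph\leq\|A\psi\|_{\tilde\ph}\leq\|A\|\|\psi\|_{\tilde\ph}\leq\|A\|\|\psi\|_{2^R\ph}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Put $g=2^R\ue^{4cT}$ and $\delta=(g\lambda)^{-1}$. Let $Q$ be a word with bonds $b_1,\dots,b_\ell$. The norm $\|Q\psi\|$ corresponds to the weight $\ph=0$. We remove the factors of $Q$ from left to right by Lemma~\ref{lm:weights}. Each step either adds $\delta w_{b_j}$ to the weight or multiplies the weight by a number $\geq1$, and the product of all these numbers is at most $g$. Hence every weight that occurs, including the last, is bounded by
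\[
\Phi=g\delta\sum_{j=1}^\ell w_{b_j}=\frac1\lambda\sum_{j=1}^\ell w_{b_j}.
\]
Since the bonds are distinct, \eqref{eq:lambda0} gives $\Phi\leq\lambda_0/\lambda\leq1$. So the lemma applies in every step, and
\[
\|Q\psi\|\leq(2Jg\lambda)^\ell\|A\|\,\|\psi\|_\Phi .
\]
On the range of $P_\lambda$ we have $N(\Phi)\leq\ell$, and thus $\|\psi\|_\Phi\leq\ue^\ell\|\psi\|$. Lemma~\ref{lm:words} now gives the claim with $\kappa=4\ue JDg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\lambda=\ell/(\ue^2\kappa T)$. We may assume $\lambda\geq\lambda_0$, because the finitely many remaining values of $\ell$ are covered by $\|\Delta\|\leq2\|A\|$. Since $\ell!\geq(\ell/\ue)^\ell$, Proposition~\ref{prop:norm} gives $\|\Delta P_\lambda\|\leq2\ue^{-\ell}\|A\|$. By~\eqref{eq:Markov}, \eqref{eq:lambda0} and~\eqref{eq:dim},
\[
\gamma(\1-P_\lambda)\leq\sum_{b\in\cE(Y)}\gamma\big(\1_{N(w_b)>\lambda}\big)\leq\sigma\big(1+\sigma(R+\ell r)^d\big)M(\lambda_0/\lambda)^p\leq C'\ell^{d-p}.
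\]
Splitting $\Delta=\Delta P_\lambda+\Delta(\1-P_\lambda)$, we obtain
\[
\gamma(\Delta^*\Delta)^{1/2}\leq\|\Delta P_\lambda\|+2\|A\|\,\gamma(\1-P_\lambda)^{1/2}\leq C\ell^{(d-p)/2}\|A\| .
\]
Replacing $A$ by $A^*$ gives the same bound for $\gamma(\Delta\Delta^*)^{1/2}$. This proves~\eqref{eq:main}, and~\eqref{eq:mainB} follows from~\eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LR}]
Part (a) is trivial if $d(X,Y)\leq r$. Otherwise let $\ell$ be the largest integer with $\ell r<d(X,Y)$. Then $\tau_t^{X[\ell r]}(A)$ commutes with $B$, and we apply~\eqref{eq:main} and~\eqref{eq:CS}. Part (b) is~\eqref{eq:main} with $\Lambda=\Gamma$ and $\Lambda'=\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
By norm density we may assume $A\in\cA_X$ with $X\Subset\Gamma$. Take $Y=X[\ell r]$ with $\ell$ so large that the right side of~\eqref{eq:main} is at most $\eps/2$, and put $A_t=\tau_t^Y(A)\1_{N_Y\leq k}$. The two factors commute, so~\eqref{eq:Markov} gives
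\[
\|\tau_t^Y(A)-A_t\|_\gamma\leq\|A\|M^{1/2}(|Y|/k)^{p/2}\leq\eps/2
\]
for large $k$. As an operator on $\sF_Y$, $A_t$ lives on the finite-dimensional subspace $N_Y\leq k$, so it is norm-continuous in $t$. For finite $Y$, the resolvent algebra $\cR_Y$ contains all compact operators on $\sF_Y$, see~\cite[Thm.~5.4]{BG}. Hence $A_t\in\Rinv_Y$.
\end{proof}

\section{Limits of Gibbs states}\label{sec:KMS}

In this section we deduce the KMS condition. Fix $\beta>0$ and let $S_\beta=\{z\in\C:-\beta\leq\Im z\leq0\}$.

\begin{defn}
A \emph{KMS function} for a state $\gamma$, a dynamics $\tau$ and operators $A,B$ is a bounded continuous function $f$ on $S_\beta$, holomorphic in the interior, such that
\[
f(t)=\gamma(\tau_t(A)B),\qquad f(t-\ui\beta)=\gamma(B\tau_t(A))\qquad(t\in\R).
\]
\end{defn}

For each $\Lambda\Subset\Gamma$ let $\mu_\Lambda\in\R$ and $L_\Lambda=H_\Lambda-\mu_\Lambda N_\Lambda$, and assume that $Z_\Lambda=\Tr_{\sF_\Lambda}\ue^{-\beta L_\Lambda}$ is finite. Let $\gamma_\Lambda$ be the state on $\cL(\sF)$ given by $Z_\Lambda^{-1}\ue^{-\beta L_\Lambda}$ in $\Lambda$ and by the vacuum outside. These states form a net, with the sets $\Lambda$ ordered by inclusion.

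\begin{thm}\label{thm:KMS}
Suppose that, for some $p>d$,
\[
M=\sup_{\Lambda\Subset\Gamma}\sup_{x\in\Lambda}\gamma_\Lambda\big((1+N_x)^p\big)<\infty .
\]
Then every accumulation point $\gamma$ of $(\gamma_\Lambda)$ is $(M,p)$-admissible, satisfies $\gamma\circ\tau_t=\gamma$ on $\cA$, and has a KMS function with respect to $\tau$ for all $A,B\in\cA$.
\end{thm}

\begin{rmk}
This contains~\cite[Thm.~5.2]{DLL}. Indeed, an accumulation point on Buchholz's algebra extends, along a subnet, to one on $\cL(\sF)$, and $\Rinv\subseteq\cA$. The moments of $\gamma$ are defined in~\cite{DLL} as increasing limits of expectations of bounded functions of $N_x$ below $(1+N_x)^p$, so admissibility implies that they are at most $M$.
\end{rmk}

Given Corollary~\ref{cor:curve}, the proof is a standard limiting argument, compare~\cite[Secs.~5.3.1 and~6.3.4]{BR}. We first recall the finite-volume statement.

\begin{lm}\label{lm:finite}
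For $\Lambda\Subset\Gamma$ and $A,B\in\cA_\Lambda$, there is a KMS function $f_\Lambda$ for $\gamma_\Lambda$ and $\tau^\Lambda$. It is bilinear in $(A,B)$ and satisfies $|f_\Lambda|\leq\|A\|\|B\|$.
\end{lm}

\begin{proof}
Let $\Tr_n$ be the trace over the finite-dimensional $n$-particle subspace of $\sF_\Lambda$, and put
\[
f_\Lambda(z)=Z_\Lambda^{-1}\sum_{n\geq0}\Tr_n\big[\ue^{-(\beta-\ui z)L_\Lambda}A\,\ue^{-\ui zL_\Lambda}B\big].
\]
Each term is entire. For $z=t-\ui s\in S_\beta$, H\"older's inequality for traces, with exponents $\beta/(\beta-s)$ and $\beta/s$, bounds the $n$-th trace by $\|A\|\|B\|\Tr_n\ue^{-\beta L_\Lambda}$. So the series converges uniformly on $S_\beta$ and obeys the stated bound. The boundary values are the required ones, by cyclicity of the trace and because $A$ commutes with $N_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KMS}]
All limits are taken along a subnet for which $\gamma_\Lambda\to\gamma$. Sites outside $\Lambda$ are empty in $\gamma_\Lambda$, so all $\gamma_\Lambda$ and $\gamma$ are $(M,p)$-admissible.

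Let $A,B\in\cA_X$ with $X\Subset\Gamma$. Given $T$ and $\eps$, take $Y$ and $A_t$ from Corollary~\ref{cor:curve}. For $\Lambda\supseteq X\cup Y$ and $|t|\leq T$, \eqref{eq:CS} gives
\[
|f_\Lambda(t)-\gamma(\tau_t(A)B)|\leq2\eps\|B\|+|(\gamma_\Lambda-\gamma)(A_tB)| .
\]
The last term tends to zero uniformly in $|t|\leq T$, because weak$^*$ convergence of states is uniform on the norm-compact set $\{A_tB:|t|\leq T\}$. Thus $f_\Lambda(t)\to\gamma(\tau_t(A)B)$ locally uniformly. In the same way, $f_\Lambda(t-\ui\beta)\to\gamma(B\tau_t(A))$ locally uniformly.

Since $|f_\Lambda|\leq\|A\|\|B\|$, the functions $\ue^{-z^2}f_\Lambda(z)$ vanish at infinity in $S_\beta$, uniformly in $\Lambda$. They therefore form a uniformly Cauchy net on the boundary of $S_\beta$, and by the maximum principle on all of $S_\beta$. Hence $f_\Lambda$ converges locally uniformly to a KMS function $f$ for $\gamma,\tau,A,B$. The map $(A,B)\mapsto f$ is bilinear with $\sup|f|\leq\|A\|\|B\|$, so it extends by continuity to all $A,B\in\cA$, and the extension again gives KMS functions.

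Finally, for $B=\1$ we have $f_\Lambda(t)=\gamma_\Lambda(A)$ for all $t$. In the limit, $\gamma(\tau_t(A))=\gamma(A)$ for $A\in\cA_X$, and by density for $A\in\cA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{Bu}
D.~Buchholz, \emph{The resolvent algebra of non-relativistic Bose fields: observables, dynamics and states}, Commun. Math. Phys. \textbf{362} (2018), 949--981.

\bibitem{BG}
D.~Buchholz and H.~Grundling, \emph{The resolvent algebra: a new approach to canonical quantum systems}, J. Funct. Anal. \textbf{254} (2008), 2725--2779.

\bibitem{CL}
C.-F.~Chen and A.~Lucas, \emph{Operator growth bounds from graph theory}, Commun. Math. Phys. \textbf{385} (2021), 1273--1323.

\bibitem{CT}
J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. \textbf{34} (1973), 251--270.

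\bibitem{DLL}
A.~Deuchert, J.~Lampart and M.~Lemm, \emph{Dynamics and equilibrium states of infinite systems of lattice bosons}, arXiv:2505.13170. Numbering refers to the version in which admissible states are introduced in Definition~4.1.

\bibitem{EL}
A.~Elgart and M.~Lemm, \emph{Lieb--Robinson bounds for Bose--Hubbard Hamiltonians via path expansions}, arXiv:2611.02263.

\bibitem{FLS}
J.~Faupin, M.~Lemm and I.~M.~Sigal, \emph{On Lieb--Robinson bounds for the Bose--Hubbard model}, Commun. Math. Phys. \textbf{394} (2022), 1011--1037.

\bibitem{FLSZ}
J.~Faupin, M.~Lemm, I.~M.~Sigal and J.~Zhang, \emph{Macroscopic suppression of supersonic quantum transport}, arXiv:2503.19788.

\bibitem{KS}
T.~Kuwahara and K.~Saito, \emph{Lieb--Robinson bound and almost-linear light cone in interacting boson systems}, Phys. Rev. Lett. \textbf{127} (2021), 070403.

\bibitem{KVS}
T.~Kuwahara, T.~V.~Vu and K.~Saito, \emph{Effective light cone and digital quantum simulation of interacting bosons}, Nat. Commun. \textbf{15} (2024), 2520.

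\bibitem{LRu}
M.~Lemm and C.~Rubiliani, \emph{Lieb--Robinson bounds for Bose--Hubbard Hamiltonians: a review with a simplified proof}, arXiv:2603.26209.

\bibitem{LR}
E.~H.~Lieb and D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{MLL}
B.~T.~McDonough, M.~Lemm and A.~Lucas, \emph{Non-perturbatively slow spread of quantum correlations in non-resonant systems}, arXiv:2510.11831.

\bibitem{Ov}
L.~V.~Ovsyannikov, \emph{A singular operator in a scale of Banach spaces}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 819--822.

\bibitem{RWW}
C.~Rubiliani, M.~Wesle and T.~Wessel, \emph{Lieb--Robinson bounds for irreversible dynamics via adaptive Dyson expansion}, arXiv:2610.12731.

\bibitem{YL}
C.~Yin and A.~Lucas, \emph{Finite speed of quantum information in models of interacting bosons at finite density}, Phys. Rev. X \textbf{12} (2022), 021039.

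\end{thebibliography}

\end{document}
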